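\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Random cubic graphs have circular chromatic number at least $32/13-o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $r<32/13=2.4615\ldots$, the circular chromatic number of a random cubic graph is almost surely greater than $r$. The previous bound, due to Hatami, was $7/3$. We also show that every cubic graph of sufficiently large girth has circular chromatic number at most $3-10^{-9}$, which answers a question of Hatami. Neither proof needs a computer.
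\end{abstract}

\noindent{\sc Keywords:} circular chromatic number, homomorphism, random cubic graph, girth.

\section{Introduction}

A {\sf homomorphism} from a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ which sends edges to edges. The {\sf circular chromatic number} $\chi_c(G)$ is the least $r$ for which $V(G)$ can be mapped to the circle $\R/\Z$ with adjacent vertices at distance at least $1/r$. A graph is homomorphic to the cycle $C_{2k+1}$ exactly when $\chi_c(G)\le 2+1/k$ (see~\cite{zhu}). By Brooks' theorem, triangle-free cubic graphs satisfy $\chi_c\le3$. Ne\v set\v ril~\cite{nesetril} asked whether large girth forces much more.

\begin{question}\label{pentagon}
Does every cubic graph of sufficiently large girth satisfy $\chi_c\le5/2$, that is, have a homomorphism to $C_5$?
\end{question}

The corresponding statement was disproved for $C_{11}$ by Kostochka, Ne\v set\v ril and Smol\'{\i}kov\'a~\cite{kns}, for $C_9$ by Wanless and Wormald~\cite{ww}, and for $C_7$ by Hatami~\cite{hatami}. Hatami's computer-assisted proof shows that a random cubic graph satisfies $\chi_c>7/3$ {\sf a.s.}, meaning with probability tending to $1$ as the even number $n$ of vertices grows. He also asked whether large girth forces $\chi_c<3$. To our knowledge, neither $7/3$ nor $3$ has been improved since; see also the discussion in~\cite{ds}.

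We improve both. In the lower bound we replace $7/3$ by any number less than $32/13$. We do not settle Question~\ref{pentagon}, and random cubic graphs are not expected to refute it: non-rigorous calculations and simulations of Schmidt, Guenther and Zdeborov\'a~\cite{sgz} predict that, short cycles aside, they are homomorphic to $C_5$. If so, our lower bound is within $5/2-32/13=1/26$ of the best possible.

We use the pairing model. Each of the $n$ vertices carries three points, and one of the $(3n-1)!!$ perfect matchings of the points is chosen uniformly. The resulting multigraph is simple with probability bounded away from $0$, and conditioned on this it is a uniformly random cubic graph. Such a graph is a.s.\ connected. For fixed $k$, it a.s.\ has $o(n)$ edges on cycles of length at most $k$, and it has no such cycle with probability bounded away from $0$. These facts can be found in~\cite{wormald}.

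Section~2 contains the lower bound for random cubic graphs. Section~3 contains the upper bound for large girth and the questions that remain.

\section{Main result}

We describe circular colorings by their differences along edges, as is standard (compare~\cite{gtz}). An {\sf arc} $e=uv$ is an ordered pair of adjacent vertices, and $\bar e=vu$. For $h:V(G)\to\R$ let $\nabla h(uv)=h(v)-h(u)$. Let $\one_e$ be $1$ on $e$, $-1$ on $\bar e$, and $0$ on all other arcs. A {\sf lift} is a real function $x$ on the arcs such that
$$x(\bar e)=-x(e)\qquad\mbox{and}\qquad x\equiv\tfrac12+\nabla f\pmod 1$$
for some $f:V(G)\to\R$. Adding $\nabla h$ or $\pm\one_e$ to a lift gives a lift. Two lifts are {\sf equivalent} if they differ by some $\nabla h$. Directly from the definitions, for $r\ge2$,
\begin{equation}\label{lift}
\chi_c(G)\le r\iff\mbox{some lift satisfies }|x|\le\tfrac12-\tfrac1r\mbox{ on all arcs}.
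\end{equation}
For $r=32/13$ the bound on the right is $3/32$.

Hatami~\cite{hatami} counts only tight homomorphisms to $C_7$, in which every vertex of nonzero color has a neighbor of the next color. We build on this idea, and represent each equivalence class of lifts by a coloring that is tight along a spanning forest with few components. The expected number of these will grow at an arbitrarily small exponential rate. This suffices because of the following lemma.

\begin{lemma}\label{many}
For every $\epsilon>0$ there is $\eta>0$ such that a random cubic graph a.s.\ has the following property. If it has a lift with $|x|\le3/32-2\epsilon$, then it has at least $2^{\eta n}$ pairwise inequivalent lifts with $|x|\le3/32-\epsilon$.
\end{lemma}

\begin{proof}
Let $k=\lceil1/\epsilon\rceil$. We may assume that $G$ has a spanning tree $T$, and that at least $n/4$ of the $n/2+1$ edges outside $T$ lie on no cycle of length at most $k$. Among these choose greedily a set $F$ of at least $\eta n$ edges at mutual distance more than $2k$, where $\eta>0$ depends only on $k$. Orient them arbitrarily. For $e=uv\in F$ put
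$$h_e(w)=\max\{0,\ 1-{\rm dist}_{G-e}(u,w)/k\}.$$
Then $h_e(u)=1$ and $h_e(v)=0$. So $\one_e+\nabla h_e$ vanishes on $e$ and has absolute value at most $\epsilon$ elsewhere. These functions have disjoint supports. Hence for every $S\subseteq F$ the lift $x+\sum_{e\in S}(\one_e+\nabla h_e)$ is bounded in absolute value by $3/32-\epsilon$. If the lifts given by $S$ and $S'$ are equivalent, then $\sum_{e\in S}\one_e-\sum_{e\in S'}\one_e$ is a gradient which vanishes on $T$. It is therefore zero, and $S=S'$.
\end{proof}

Fix a positive integer $B$ and a real $\gamma>0$. A {\sf type} is a pair $a=(i,b)$ with $i\in\Z_{32}$ and $1\le b\le B$. We call $b$ its {\sf level}, and write $a^\pm=(i\pm13,b)$. Types $(i,b)$ and $(i',b')$ are {\sf compatible} if
$$i'-i\in\begin{cases}\{13,\ldots,18\}&\mbox{when }b<b',\\ \{13,\ldots,19\}&\mbox{when }b=b',\\ \{14,\ldots,19\}&\mbox{when }b>b'.\end{cases}$$
This relation is symmetric. A {\sf tight labelling} assigns a type to every vertex, and to all but at most $\gamma n$ vertices an incident edge, whose other end is called the {\sf parent}, so that:
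\begin{itemize}
\item[(i)] adjacent vertices have compatible types;
\item[(ii)] the parent of a vertex of type $a$ has type $a^+$;
\item[(iii)] each level contains at most $(1/B+1/B^2)n$ vertices.
\end{itemize}

\begin{lemma}\label{tight}
Fix $\epsilon,\gamma>0$ and $B$, and let $n$ be sufficiently large. A connected cubic graph on $n$ vertices has at least as many tight labellings as it has equivalence classes containing a lift with $|x|\le3/32-\epsilon$.
\end{lemma}

\begin{proof}
Let $\rho=\lceil1/\gamma\rceil$, and let $R$ be a maximal set of vertices at mutual distance more than $2\rho$. The balls of radius $\rho$ around them are disjoint, so $|R|\le n/\rho\le\gamma n$. Every vertex is within distance $2\rho$ of $R$.

Let $x\equiv\frac12+\nabla f$ be a lift with $|x|\le3/32-\epsilon$, and give the arcs the lengths $w=x+3/32\in[\epsilon,1]$. For $z\in R$ choose $c_z\in[0,1]$ so that the numbers $32(f(z)+c_z)$ have distinct fractional parts. Define
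$$h(u)=\min\{c_z+w(P):z\in R,\ P\mbox{ is a walk from }u\mbox{ to }z\},$$
so that $0\le h\le2\rho+1$. Put $f'=f+h$ and $x'=x+\nabla h$. Since $h(u)\le w(uv)+h(v)$, we have $x'\ge-3/32$ on every arc, and hence $|x'|\le3/32$.

Call $u$ a root if $u\in R$ and $h(u)=c_u$. For any other $u$, let its parent $v$ be the second vertex of a minimizing walk. Then $x'(uv)=-3/32$ and $h(v)\le h(u)-\epsilon$. Thus following parents leads to a root within $(2\rho+1)/\epsilon$ steps.

Write $32f'(u)=i(u)+\theta(u)$ with $i(u)\in\Z$ and $\theta(u)\in[0,1)$. For every arc $uv$,
\begin{equation}\label{diff}
i(v)-i(u)\equiv16+32x'(uv)-\theta(v)+\theta(u)\pmod{32},
\end{equation}
and $16+32x'(uv)\in[13,19]$. If $v$ is the parent of $u$, this gives $\theta(v)=\theta(u)$ and $i(v)\equiv i(u)+13$. Distinct roots have distinct values of $\theta$. So each value of $\theta$ is taken at most $L$ times, where $L$ does not depend on $n$.

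Sort the vertices by increasing $\theta$, and cut the list into $B$ consecutive levels of size at most $n/B+L$, never separating equal values. Give $u$ the type formed by $i(u)\bmod32$ and its level. Now (i) and (ii) follow from~(\ref{diff}), and (iii) holds for large $n$.

Finally, the lift $x''=x'-\nabla\theta/32$ is equivalent to $x$, and it satisfies $|x''|<1/8$ and $x''\equiv\frac12+\nabla i/32\pmod1$. So the labelling determines $x''$, and different classes give different labellings.
\end{proof}

The types in a tight labelling need not be equally frequent. The next two lemmas show that an uneven distribution gains nothing in the first moment. Let $\omega=\exp(-2\pi\sqrt{-1}/32)$, and for a function $g$ on $\Z_{32}$ write $\hat g(m)=\sum_jg_j\omega^{mj}$. For $1\le m\le15$ let $k_m$ be the least positive residue of $-5m$ modulo $32$, and put
$$\lambda_m=\frac{16\sin(\pi m/16)}{3\pi k_m}.$$

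\begin{lemma}\label{fourier}
Every positive function $g$ on $\Z_{32}$ satisfies
$$\hat g(0)^2+2\sum_{m=1}^{15}\lambda_m|\hat g(m)|^2\le\Big(\sum_j\frac{g_j^2}{g_{j+1}}\Big)^2.$$
\end{lemma}

\begin{proof}
We may assume $\sum_jg_j=1$. Let $\Delta_j=g_{j-1}-g_j$, and define $\sigma\ge0$ by $\sigma^2=\sum_j\Delta_j^2/g_j$. Then $\sum_jg_j^2/g_{j+1}=1+\sigma^2$. Also $|\hat\Delta(m)|^2=s_m|\hat g(m)|^2$, where $s_m=4\sin^2(\pi m/32)$. So we must prove
\begin{equation}\label{goal}
\sum_{m=1}^{15}\beta_m|\hat\Delta(m)|^2\le\sigma^2\Big(1+\frac{\sigma^2}2\Big),\quad\mbox{where }\beta_m=\frac{\lambda_m}{s_m}=\frac{8\cot(\pi m/32)}{3\pi k_m}.
\end{equation}
The following table gives $100\beta_m$ rounded up.
{\small
$$\begin{array}{c|ccccccccccccccc}
m&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
k_m&27&22&17&12&7&2&29&24&19&14&9&4&31&26&21\\
\lceil100\beta_m\rceil&32&20&17&18&23&64&4&4&4&5&6&9&1&1&1
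\end{array}$$}

We apply the Cauchy--Schwarz inequality $|\sum_j\Delta_ju_j|^2\le\sigma^2\sum_jg_j|u_j|^2$ three times. First take $u_j=\omega^{mj}-\hat g(m)$. Since $\sum_j\Delta_j=0$, we get $|\hat\Delta(m)|^2\le\sigma^2(1-|\hat g(m)|^2)$, which rearranges to
\begin{equation}\label{e1}
|\hat\Delta(m)|^2\le\sigma^2\,\frac{s_m}{s_m+\sigma^2}.
\end{equation}
In particular $|\hat g(m)|\le\sigma/\sqrt{s_m}$.

Next take $u_j=\cos(2\pi mj/32+\alpha)$, with $\alpha$ chosen so that $\sum_j\Delta_ju_j=|\hat\Delta(m)|$. Here $\sum_jg_ju_j^2\le(1+|\hat g(2m)|)/2$. As $s_8,s_{10},s_{12}\ge2$, we obtain
\begin{equation}\label{e2}
|\hat\Delta(m)|^2\le\frac{\sigma^2}2\Big(1+\frac\sigma{\sqrt2}\Big)\qquad(m=4,5,6).
\end{equation}

Finally take $u_j={\rm sign}(\Delta_j)$. This gives $2(\max g-\min g)\le\sum_j|\Delta_j|\le\sigma$, so $\max g\le1/32+\sigma/2$. By Parseval's identity,
\begin{equation}\label{e3}
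\sum_{m=1}^{15}|\hat\Delta(m)|^2\le16\sum_j\Delta_j^2\le16\sigma^2\max g\le\sigma^2\Big(\frac12+8\sigma\Big).
\end{equation}

For $m\ge7$ we have $\beta_m\le0.09$. For $m=1,\ldots,6$ the excess of $\beta_m$ over $0.09$ is at most $0.23$, $0.11$, $0.08$, $0.09$, $0.14$, $0.55$, respectively. Use~(\ref{e3}) for the common part $0.09$, (\ref{e1}) for the first three excesses, and~(\ref{e2}) for the last three. Since $s_1<0.04$, $s_2<0.16$ and $s_3<0.34$, we have $0.23s_1+0.11s_2+0.08s_3<0.42/7$. The function $s/(s+\sigma^2)$ is nondecreasing and concave in $s>0$. Therefore the left side of~(\ref{goal}) is at most $\sigma^2$ times
$$0.09\Big(\frac12+8\sigma\Big)+\frac{0.42}{1+7\sigma^2}+0.39\Big(1+\frac\sigma{\sqrt2}\Big)\le0.435+\sigma+\frac{0.42}{1+7\sigma^2}.$$
This is at most $1+\sigma^2/2$ because, with $y=\sigma(1-\sigma)$,
\begin{align*}
(1+7\sigma^2)\Big(0.065+\frac{(1-\sigma)^2}2\Big)&\ge0.065+0.455\big(\sigma^2+(1-\sigma)^2\big)+3.5y^2\\
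&=0.52-0.91y+3.5y^2>0.46.
\end{align*}
\end{proof}

For a positive function $g$ on the types, let $Q(g)=\sum g_ag_{a'}$, where the sum is over ordered pairs of compatible types.

\begin{lemma}\label{form}
If $\sum g_a^2/g_{a^+}\le\nu$ on every level, then $Q(g)\le(\frac3{16}B^2+B)\nu^2$.
\end{lemma}

\begin{proof}
Put $g^{(b)}_j=g_{(13j,b)}$. The right side of Lemma~\ref{fourier} for $g^{(b)}$ is at most $\nu^2$. In particular $\sum_jg^{(b)}_j\le\nu$, so pairs of types on the same level contribute at most $B\nu^2$ to $Q(g)$.

Represent the type $(i,b)$ by the interval $\frac1{32}\big[i+\frac{b-1}B,\,i+\frac bB\big)$ of $\R/\Z$, and let $\phi$ be equal to $32Bg_{(i,b)}$ on this interval. Let $\psi$ be the indicator function of $[13/32,19/32]\subset\R/\Z$. If $s$ and $t$ lie in the intervals of compatible types on different levels, then $\psi(t-s)=1$. So these pairs contribute at most
\begin{equation}\label{integral}
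\iint\psi(t-s)\phi(s)\phi(t)\,ds\,dt=\sum_{k\in\Z}\hat\psi(k)|\hat\phi(k)|^2,
\end{equation}
where $\hat\psi$ and $\hat\phi$ are Fourier coefficients on the circle. We have $\hat\psi(0)=3/16$, and $\hat\psi(k)=-\sin(2\pi\cdot13k/32)/(\pi k)$ for $k\ne0$.

Group the frequencies into the classes $k\equiv5m\pmod{32}$, that is, $13k\equiv m$. On the classes $m=0$ and $m=16$, $\hat\psi$ vanishes except at $k=0$. On the class $m$ with $1\le m\le15$,
$$\hat\psi(k)=-\frac{\sin(\pi m/16)}{\pi k}\le\frac{\sin(\pi m/16)}{\pi k_m}=\frac3{16}\lambda_m,$$
and the class $-m$ contributes the same amount to~(\ref{integral}) as the class $m$.

The part of $\phi$ with frequencies in the class $m$ is $\frac1{32}\sum_{i\in\Z_{32}}\phi(t+i/32)\omega^{5mi}$. Substituting $i=13j$ shows that its modulus is $B|\widehat{g^{(b)}}(m)|$ on the intervals of level $b$. These have total length $1/B$, so
$$\sum_{k\equiv5m}|\hat\phi(k)|^2=B\sum_{b=1}^B|\widehat{g^{(b)}}(m)|^2.$$
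By Lemma~\ref{fourier}, the expression~(\ref{integral}) is at most $\frac3{16}B^2\nu^2$.
\end{proof}

\begin{theorem}\label{main}
For every $r<32/13$, a random cubic graph a.s.\ has circular chromatic number greater than $r$.
\end{theorem}

\begin{proof}
We may assume $r>2$. Define $\epsilon>0$ by $1/2-1/r=3/32-2\epsilon$, and take $\eta$ from Lemma~\ref{many}. Let $X$ be the number of tight labellings of a random pairing. By~(\ref{lift}) and Lemmas~\ref{many} and~\ref{tight}, it is enough to choose $B$ and $\gamma$ so that $X<2^{\eta n}$ a.s.

Fix, for every type $a$, the number $n_a$ of vertices of type $a$ and the number $t_a$ of these that have a parent. There are polynomially many choices. Put
$$p_a=3n_a-t_a,\qquad q_a=p_a-t_{a^-},\qquad 2\ell=\sum_aq_a.$$
We count the labelled pairings with these parameters. The types, the vertices with a parent, and the points leading to the parents can be chosen in
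$$\frac{n!}{\prod_an_a!}\prod_a\binom{n_a}{t_a}3^{t_a}$$
ways. Two chosen points cannot be paired with each other, since $(a^+)^+\ne a$. So the $t_{a^-}$ chosen points of type $a^-$ are paired with some of the $p_a$ unchosen points of type $a$, in $p_a!/q_a!$ ways.

There remain $q_a$ points of each type $a$, to be matched into $\ell$ compatible pairs. Ordering the pairs, and the two points in each pair, produces a sequence of $\ell$ ordered pairs of compatible types in which $a$ appears $q_a$ times. For any positive $g$, there are at most $Q(g)^\ell\prod_ag_a^{-q_a}$ such sequences. Each can be filled with points in $\prod_aq_a!$ ways. Hence these parameters contribute at most
\begin{equation}\label{count}
\frac1{(3n-1)!!}\cdot\frac{n!}{\prod_an_a!}\cdot\frac{Q(g)^\ell}{2^\ell\,\ell!}\prod_a\binom{n_a}{t_a}\frac{3^{t_a}\,p_a!}{g_a^{q_a}}
\end{equation}
to ${\bf E}[X]$.

Let $\mu_a=n_a/n$ and $\tilde\mu_a=\mu_a+1/(32B^2)$. We choose $g$ by
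$$\ln g_{(i,b)}=\sum_{k\ge0}2^{-k-1}\ln\tilde\mu_{(i+13k,b)}.$$
Then $g_a^2/g_{a^+}=\tilde\mu_a$ and $1/(32B^2)\le g_a\le2$. By (iii), Lemma~\ref{form} applies with $\nu=1/B+2/B^2$, and so
\begin{equation}\label{qbound}
Q(g)\le\Big(\frac3{16}+\frac1B\Big)\Big(1+\frac2B\Big)^2.
\end{equation}

Since $\sum_a(n_a-t_a)\le\gamma n$, the ratios $t_a/n$, $p_a/n$, $q_a/n$ and $\ell/n$ are within $2\gamma$ of $\mu_a$, $2\mu_a$, $2\mu_a-\mu_{a^-}$ and $1/2$, respectively. Apply Stirling's formula to~(\ref{count}). The terms of order $n\ln n$ cancel, because $\sum_ap_a=\ell+3n/2$. The logarithm of~(\ref{count}), divided by $n$, is therefore at most
$$\ln\frac4{\sqrt3}+\frac12\ln Q(g)+\sum_a\mu_a\ln\mu_a-\sum_a(2\mu_a-\mu_{a^-})\ln g_a+\xi_B(\gamma)+o(1),$$
uniformly in the parameters, where $\xi_B(\gamma)\to0$ as $\gamma\to0$ with $B$ fixed. Here we used the uniform continuity of $t\ln t$, and the fact that $\ln g_a$ and $\ln Q(g)$ are bounded in terms of $B$. Now
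$$\sum_a(2\mu_a-\mu_{a^-})\ln g_a=\sum_a\mu_a\ln\frac{g_a^2}{g_{a^+}}=\sum_a\mu_a\ln\tilde\mu_a\ge\sum_a\mu_a\ln\mu_a.$$
Together with~(\ref{qbound}) and the identity $\frac4{\sqrt3}\sqrt{\frac3{16}}=1$, this yields
$$\frac1n\ln{\bf E}[X]\le\frac12\ln\Big(1+\frac{16}{3B}\Big)+\ln\Big(1+\frac2B\Big)+\xi_B(\gamma)+o(1)\le\frac5B+\xi_B(\gamma)+o(1).$$
Choose $B$ and then $\gamma$ so that $5/B+\xi_B(\gamma)<\eta\ln2$. Markov's inequality gives $X<2^{\eta n}$ a.s.
\end{proof}

\begin{remark}\rm
The constant $32/13$ has a simple explanation. The number of spanning trees of a cubic graph with few short cycles is $(4/\sqrt3+o(1))^n$, by a theorem of McKay~\cite{mckay}. If the colors are spread evenly, each of the roughly $n/2$ edges outside a tight spanning tree is properly colored with probability $1-2/r$. These two factors balance when $1-2/r=3/16$.
\end{remark}

A random cubic graph exceeds any fixed girth with probability bounded away from $0$, so Theorem~\ref{main} has the following consequence.

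\begin{corollary}\label{girth}
For every $r<32/13$ there are cubic graphs of arbitrarily large girth with $\chi_c>r$.
\end{corollary}

\section{The circular chromatic number at large girth}

Let $r^*$ be the infimum of the numbers $r$ such that all cubic graphs of sufficiently large girth have $\chi_c\le r$. Corollary~\ref{girth} says that $r^*\ge32/13$. We now prove that $r^*<3$. Like DeVos and \v S\'amal~\cite{ds} in their work on the Clebsch graph, we start from a configuration of minimum cost and compare it with local modifications. Our cost is the Euclidean norm of a lift.

\begin{lemma}\label{short}
Let $\tau>0$. Every cubic graph of sufficiently large girth has a lift $x$ such that the function $D(e)=1+\tau-6x(e)$ is nonnegative and satisfies
\begin{equation}\label{pair}
D(\bar e_0)+D(e_d)\ge2^{1-d},\qquad D(e_0)+D(\bar e_d)\ge2^{1-d}
\end{equation}
whenever $1\le d\le5$ and $e_0,\ldots,e_d$ are the consecutive arcs of a path.
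\end{lemma}

\begin{proof}
Let $\langle x,y\rangle=\sum x(e)y(e)$, where the sum contains one arc from each edge. Choose a lift $x$ of minimum norm. It exists because $f$ may be taken in the compact space $(\R/\Z)^{V(G)}$. Minimality implies $\langle x,\nabla h\rangle=0$ for all $h$. If $z$ is an integer combination of the functions $\one_e$, then $x-z-\nabla h$ is a lift, and so
\begin{equation}\label{voronoi}
2\langle x,z\rangle\le\|z+\nabla h\|^2.
\end{equation}

We find suitable functions $h$ on the infinite cubic tree. For an arc $e=uv$, let $h_e(w)=\frac132^{-{\rm dist}(w,u)}$ if $w$ is on the side of $u$, and $h_e(w)=-\frac132^{-{\rm dist}(w,v)}$ otherwise. This function is square summable. Put $y_e=\one_e+\nabla h_e$. Then $y_e(e)=1/3$, and $y_e=\frac132^{-d}$ on each arc that comes $d$ steps before or after $e$ on a path. So the values of $y_e$ on the arcs leaving any vertex sum to zero. It follows that $y_e$ is orthogonal to every $\nabla h_{e'}$, and hence $\langle y_e,y_{e'}\rangle=y_e(e')$. Thus
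$$\|y_e\|^2=\tfrac13,\qquad\|y_e+y_{e'}\|^2=\tfrac23(1-2^{-d})$$
when $(e,e')$ is $(\bar e_0,e_d)$ or $(e_0,\bar e_d)$.

Setting $h_e$ and $h_{e'}$ to zero outside a sufficiently large ball changes these squared norms by less than $\tau/3$. If the girth is large, the truncated functions can be copied to $G$. Then~(\ref{voronoi}) gives $6x(e)\le1+\tau$ and $6x(e)+6x(e')\le2-2^{1-d}+\tau$.
\end{proof}

By~(\ref{lift}), this lift gives only $\chi_c\le3+o(1)$. We will subtract $1$ from some of its arcs so as to lower its average on every directed cycle. To choose the arcs we use a theorem of Haxell~\cite{haxell}: if the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into parts of size at least $2\Delta$, then some independent set contains one vertex from each part.

\begin{theorem}\label{upper}
Every cubic graph of sufficiently large girth has circular chromatic number at most $3-10^{-9}$.
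\end{theorem}

\begin{proof}
Let $\tau=10^{-9}$, and take $x$ and $D$ from Lemma~\ref{short}. Note that $D(e)+D(\bar e)\ge2$. Call an arc {\sf strong} if $D(e)<1/2$, and {\sf critical} if $D(e)\le1/64$. By~(\ref{pair}) with $d=1$, at most one strong arc leaves any vertex, and at most one enters it. In particular the critical arcs form vertex-disjoint directed paths and cycles.

For distinct critical arcs $e,e'$ write $e\to e'$ if there is a non-backtracking walk $\bar e=e_0,e_1,\ldots,e_d=\bar e'$ with
\begin{equation}\label{conflict}
\sum_{5\le i\le d-5}D(e_i)<\frac12.
\end{equation}
An empty sum is $0$. Say that $e$ and $e'$ {\sf conflict} if $e\to e'$ or $e'\to e$.

We bound the number of such walks for a given $e$. Fewer than $2^{10}$ have $d\le9$. Suppose $d\ge10$. There are $16$ choices for $e_1,\ldots,e_4$. The arcs $e_5,\ldots,e_{d-5}$ are strong, so they form an initial segment of the unique maximal strong walk starting at the head of $e_4$. By~(\ref{pair}), the last of them satisfies
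$$D(e_{d-5})\ge2^{-4}-D(e')\ge3/64.$$
In view of~(\ref{conflict}), this leaves at most $10$ values of $d$. There are $32$ choices for the last five arcs. So there are at most $2^{10}+16\cdot10\cdot32=6144$ arcs $e'$ with $e\to e'$. Reading the walks from the other end gives the same bound for $e'\to e$. Thus every critical arc conflicts with at most $12288$ others.

Let $M=25000$. Cut each maximal path or cycle of critical arcs into blocks of $M$ consecutive arcs, leaving one segment of fewer than $M$ arcs unused. By Haxell's theorem there is a set $Z$ which consists of one arc from each block and contains no conflicting pair. Consider the lift
$$x'=x-\sum_{e\in Z}\one_e.$$
Let $C$ be a cycle of $G$, traversed in either direction. Suppose that $s$ of its arcs belong to $Z$ and that $t$ of its arcs are reverses of arcs in $Z$. Summing along $C$, we have
\begin{equation}\label{cyclesum}
6x'(C)=(1+\tau)|C|-D(C)-6s+6t.
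\end{equation}

Suppose $\bar e$ lies on $C$, where $e\in Z$. Then $D(\bar e)\ge2-1/64$. By~(\ref{pair}), for $1\le d\le4$ the two arcs of $C$ that are $d$ steps from $\bar e$ satisfy $D\ge2^{1-d}-1/64$. So the sum of $D$ over the window of nine arcs centered at $\bar e$ is at least
$$2+2\Big(1+\frac12+\frac14+\frac18\Big)-\frac9{64}>5.6.$$
If $t\ge2$, then~(\ref{conflict}) fails for the part of $C$ between any two consecutive such arcs $\bar e$ and $\bar e'$. Hence the $t$ windows are disjoint, and each of the $t$ gaps between them contributes at least $1/2$. This gives $D(C)\ge6.1\,t$. So for every value of $t$,
$$6t\le\frac{60}{61}D(C)+6.$$

On the other hand, any $3M$ consecutive arcs of $C$ include either an arc that is not critical, or a whole block and hence an arc of $Z$. Therefore
$$\frac{D(C)}{61}+6s\ge\frac1{61\cdot64}\Big\lfloor\frac{|C|}{3M}\Big\rfloor\ge3\tau|C|-1.$$
Substituting both estimates in~(\ref{cyclesum}), we get $6x'(C)\le(1-2\tau)|C|+7$. This is at most $(1-\tau)|C|$ when the girth is at least $7/\tau$.

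Let $\delta=(1-\tau)/6$, and give the arcs the lengths $\delta-x'$. Every cycle has nonnegative length, and so does every walk $e,\bar e$. Hence no closed walk has negative length. Let $h(v)$ be the least length of a walk ending at $v$. Then $\nabla h\le\delta-x'$, so the lift $x'+\nabla h$ is at most $\delta$ on every arc, and thus at most $\delta$ in absolute value. By~(\ref{lift}),
$$\chi_c(G)\le\frac1{1/2-\delta}=\frac6{2+\tau}<3-\tau.$$
\end{proof}

We have made no attempt to optimize the constant in Theorem~\ref{upper}. Together with Corollary~\ref{girth}, it gives
$$\frac{32}{13}\le r^*\le3-10^{-9}.$$
A positive answer to Question~\ref{pentagon} would imply $r^*\le5/2$. We could not decide even the following special case, for which~\cite{sgz} provides evidence.

\begin{question}
Is a random cubic graph, conditioned on having no triangle, a.s.\ homomorphic to $C_5$?
\end{question}

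\end{document}
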